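\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\wt}[1]{\|#1\|}

\title{Multicolor bipartite Ramsey numbers of double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{double star} $S(n,m)$ is the tree with two adjacent vertices of degrees $n+1$ and $m+1$ whose other vertices are leaves. Let $R_r(S(n,m))$ be its $r$-color bipartite Ramsey number. For $r\geq 3$ the value of $R_r(S(n,n))$ was not known even asymptotically, and in $2024$ Bal, DeBiasio and Oren-Dahan raised the problem of improving the bounds on it. We solve this problem for every $r$. We prove that
$$R_r(S(n,n))=(2r-3)n+1$$
for $r\geq 4$ and $n\geq 4r$, and that $R_3(S(n,n))$ is within one of $(2+\sqrt2)n$ for all $n$. In the remaining open range $m<n<2m$ we determine $R_r(S(n,m))$ up to an error of $O(m/r+r^2)$.
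\end{abstract}
\maketitle

\section{Introduction}

The \emph{$r$-color bipartite Ramsey number} $R_r(H)$ of a bipartite graph $H$ is the smallest $N$ for which every coloring of the edges of $K_{N,N}$ in $r$ colors has a monochromatic copy of $H$. These numbers were first studied by Gy\'arf\'as and Lehel~\cite{GL} and by Faudree and Schelp~\cite{FS}, who found them for paths and two colors. With more colors the problem is hard already for trees. For example, Buci\'c, Letzter and Sudakov~\cite{BLS3,BLS} found the asymptotics for paths when $r=3,4$, and gave bounds when $r\geq5$.

For $n\geq m\geq 1$ the \emph{double star} $S(n,m)$ consists of an edge, called its \emph{bridge}, with $n$ leaves attached to one end and $m$ to the other. Splitting $K_{rn,rn}$ into $n$-regular graphs shows that $R_r(S(n,m))>rn$. Hattingh and Joubert~\cite{HJ} proved that this is tight for $r=2$ and $n=m$. It is also tight when the double star is far from balanced.

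\begin{thm}[DeCamillis and Song~\cite{DS}]\label{t:DS}
If $r=2$, or if $r\geq 3$ and $n\geq 2m$, then $R_r(S(n,m))=rn+1$.
\end{thm}

Balanced double stars behave differently. The best previous bounds are as follows. The lower bounds for $r=4$ and $r\geq6$ are due to DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy~\cite{DGKRS}.

\begin{thm}[Bal, DeBiasio and Oren-Dahan~\cite{BDO}]\label{t:BDO}
We have $(2+\sqrt2)n-2\leq R_3(S(n,n))\leq 3.6678n+1$. For $r\geq 4$,
$$\frac{3r-5+\sqrt{r^2-2r+9}}{2}\,n+1\;\geq\; R_r(S(n,n))\;\geq\;
\begin{cases}5n+1&\text{if } r=4,\\ (4+\sqrt6)n-3&\text{if } r=5,\\ (2r-4)n+1&\text{if } r\geq 6.\end{cases}$$
\end{thm}

For every $r\geq3$ these bounds differ by a linear function of $n$. The authors of~\cite{BDO} proposed improving them, and also studying the unbalanced double stars not covered by Theorem~\ref{t:DS}. Our main result gives the exact value for four or more colors.

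\begin{thm}\label{t:main}
Let $r\geq 4$. Then
$$R_r(S(n,n))\leq(2r-3)n+1$$
for all $n\geq 1$, with equality for $n\geq 4r$.
\end{thm}

Thus $R_4(S(n,n))=5n+1$ for all $n$, while for $r\geq5$ neither bound in Theorem~\ref{t:BDO} is asymptotically tight. For three colors we show that the construction in~\cite{BDO} is essentially optimal.

\begin{thm}\label{t:three}
For all $n\geq1$,
$$\lfloor(2+\sqrt2)n\rfloor\leq R_3(S(n,n))\leq\lfloor(2+\sqrt2)n\rfloor+1.$$
\end{thm}

Finally, we consider the range between Theorems~\ref{t:DS} and~\ref{t:main}. Here our result is approximate. It determines $R_r(S(n,m))/m$ for large $m$ with an error that tends to zero as $r$ grows, and it exhibits a change of behavior at $n=\sqrt2m$.

\begin{thm}\label{t:unbalanced}
For $r\geq5$ and $m\leq n\leq 2m$,
$$R_r(S(n,m))=\max\left(rn,\ (2r-3)m,\ (2r-4)m+\frac{n^2}{2m}\right)+O\left(\frac mr+r^2\right),$$
where the implied constant is absolute.
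\end{thm}

In Section~\ref{s:prelim} we reduce the upper bounds to a statement about degrees in weighted colorings, and the lower bounds to a fractional assignment problem. In Section~\ref{s:feasible} we analyze weighted colorings. In Section~\ref{s:back} we give the constructions and prove Theorems~\ref{t:main}, \ref{t:three} and~\ref{t:unbalanced}.

Throughout, $X$ and $Y$ are the sides of $K_{N,N}$, the set of colors is $[r]=\{1,\dots,r\}$, and $t_+=\max(t,0)$.

\section{From double stars to degrees}\label{s:prelim}

Adjacent vertices of a bipartite graph have no common neighbor. Hence an edge of color $i$ is the bridge of a monochromatic $S(n,m)$ exactly when one end has more than $n$ edges of color $i$ and the other has more than $m$. We use this observation in both directions.

Fix a real $\nu>0$ and an $r$-coloring of $K_{N,N}$. Give every vertex the weight $\nu/N$ and every edge the weight $(\nu/N)^2$. Let $\wt S$ denote the weight of a set $S$, so that $\wt X=\wt Y=\nu$. For a function $g$ on the vertices, write $g(S)=(\nu/N)\sum_{v\in S}g(v)$. Let $d_i(v)$ be the weight of the set of vertices joined to $v$ in color $i$. We say that $v$ is \emph{heavy} in color $i$ if $d_i(v)\geq1$, and \emph{light} otherwise. We call $\nu$ \emph{$r$-feasible} if, for some $N$, there is an $r$-coloring in which no edge has both ends heavy in its color.

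\begin{lem}\label{l:upper}
If $\nu$ is not $r$-feasible, then $R_r(S(n,n))\leq\lfloor\nu n\rfloor+1$ for all $n$.
\end{lem}

\begin{proof}
Let $N>\nu n$. A vertex heavy in color $i$ has at least $N/\nu>n$ edges of color $i$. So an edge with both ends heavy in its color is the bridge of a monochromatic $S(n,n)$.
\end{proof}

Our colorings are blow-ups of small templates with fractional densities between the parts. Norin, Sun and Zhao~\cite{NSZ} used such sparsified blow-ups for double stars in complete graphs, realizing the densities at random. We need exact degrees, so we round by flows. A special case of this rounding, for two parts and two colors, appears in~\cite{BDO}.

Suppose that every vertex $v$ of a graph $G$ has a \emph{type} $L(v)$, which is a set of colors. A \emph{slot} is a pair $(v,i)$ with $i\notin L(v)$. It is \emph{available} to an edge $vw$ if $i\in L(w)$. In a \emph{distribution}, every edge divides one unit among the slots available to it. The \emph{load} of a slot is the total amount it receives.

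\begin{lem}\label{l:round}
Give every slot an integer capacity, and suppose that in some distribution no load exceeds the capacity. Then the edges of $G$ can be colored so that every edge of color $i$ has an end $v$ with $i\notin L(v)$, and for every slot $(v,i)$ the number of edges of color $i$ at $v$ is at most its capacity.
\end{lem}

\begin{proof}
By the integrality theorem for network flows, we can assign each edge to a single available slot without exceeding the capacities. Give each edge the color of its slot. If $vw$ has color $i\notin L(v)$, then $(w,i)$ is not available to $vw$, so $vw$ was assigned to $(v,i)$.
\end{proof}

In particular, if all capacities equal $n$, the coloring has no monochromatic $S(n,n)$.

\section{Feasible weights}\label{s:feasible}

In this section we show that $2+\sqrt2$ is not $3$-feasible, and that $2r-3$ is not $r$-feasible for $r\geq4$. As in~\cite{BDO}, we classify vertices by the colors in which they are heavy, and count the edges with two light ends. Weaker forms of (\ref{e:ab}) and (\ref{e:single}) below are proved there.

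Let $r\geq3$, let $\nu>r$ be $r$-feasible, and fix a coloring that shows this. Put $\gamma=\nu-r$. An edge is \emph{idle} if both its ends are light in its color. For a color $i$ we use the following notation.
\begin{itemize}
\item $X_i\subseteq X$ and $Y_i\subseteq Y$ are the sets of vertices heavy in color $i$.
\item $A_i\subseteq X_i$ and $B_i\subseteq Y_i$ consist of the vertices heavy in no other color. Their weights are $a_i$ and $b_i$, and $c_i=a_i+b_i-a_ib_i$.
\item $z_i$ is the weight of the idle edges of color $i$, and $\mu_i=\nu-\wt{X_i}-\wt{Y_i}-z_i$.
\item $e_i(v)=(d_i(v)-1)_+$, $f_i(v)=(1-d_i(v))_+$ and $u_i=f_i(X\cup Y)$.
\end{itemize}
Let $Z=\sum_i z_i$ and $U=\sum_i u_i$. Let $h(v)$ be the number of colors in which $v$ is heavy, and let $T=(h-2)_+(X\cup Y)$. As $\sum_i d_i(v)=\nu$, every vertex satisfies
\begin{equation}\label{e:vertex}
\sum_i e_i(v)=\gamma+\sum_i f_i(v),
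\end{equation}
and in particular $h(v)\geq1$. All edges between $A_i$ and $B_i$ are idle, so $Z\geq\sum_i a_ib_i$. Note also that $c_i<1$ if $a_i,b_i<1$, and that $c_i\leq a_i$ if $a_i\geq1$.

\begin{lem}\label{l:count}
We have
\begin{gather}
\mu_i=e_i(X)+f_i(Y)=e_i(Y)+f_i(X)\quad\text{for every } i,\label{e:mu}\\
\sum_i\mu_i=\gamma\nu+U,\label{e:summu}\\
\sum_i(a_i+b_i)=(\nu-2r+4)\nu+U+T+Z.\label{e:ab}
\end{gather}
Moreover, if $a_i>0$, then
\begin{equation}\label{e:single}
\mu_i>\gamma a_i,\qquad \wt{Y_i}\leq\nu-(\gamma+1)a_i,\qquad u_i>\gamma a_i-\wt{Y_i}(\nu-1-a_i).
\end{equation}
The same holds with the sides exchanged.
\end{lem}

\begin{proof}
The edges of color $i$ whose end in $Y$ is light have weight $\nu-\wt{Y_i}-f_i(Y)$. They are the idle edges of color $i$ together with the edges of color $i$ meeting $X_i$, so their weight is also $z_i+\wt{X_i}+e_i(X)$. This and symmetry give (\ref{e:mu}). Summing both expressions in (\ref{e:mu}) over $i$ and using (\ref{e:vertex}), we get $2\sum_i\mu_i=2\gamma\nu+2U$, which is (\ref{e:summu}). Next,
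$$r\nu-Z-\sum_i\mu_i=h(X\cup Y)=4\nu-\sum_i(a_i+b_i)+T,$$
and substituting (\ref{e:summu}) gives (\ref{e:ab}).

A vertex $v\in A_i$ has $f_j(v)>0$ for $j\neq i$, so $e_i(v)>\gamma$ by (\ref{e:vertex}). Hence $\mu_i\geq e_i(X)>\gamma a_i$. The second inequality in (\ref{e:single}) now follows from the definition of $\mu_i$. For the third, a vertex of $Y_i$ has no edge of color $i$ to $A_i$. Thus $e_i(Y)\leq\wt{Y_i}(\nu-1-a_i)$, while $u_i\geq f_i(X)=\mu_i-e_i(Y)$.
\end{proof}

Lemma~\ref{l:count} is enough for three colors.

\begin{thm}\label{t:infeasible3}
The number $2+\sqrt2$ is not $3$-feasible.
\end{thm}

\begin{proof}
Suppose that $\nu=2+\sqrt2$ is $3$-feasible. Then $\gamma=\sqrt2-1$ and $\nu/\sqrt2=\nu-1$. Put $g_i=c_i-u_i$. By (\ref{e:ab}),
\begin{equation}\label{e:sumg}
g_1+g_2+g_3\geq(\nu-2)\nu=\nu+\sqrt2.
\end{equation}
If $a_i\geq1$, then $g_i\leq a_i$, and (\ref{e:single}) gives $a_i\leq\nu-1$ and
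\begin{equation}\label{e:g}
g_i<(2-\sqrt2)a_i+\wt{Y_i}(\nu-1-a_i).
\end{equation}

We claim that $g_i<\nu/2$ for every $i$. This is clear if $a_i,b_i<\nu/2$, so assume by symmetry that $a_i\geq\nu/2$. Then $\wt{Y_i}\leq1$ by (\ref{e:single}), and (\ref{e:g}) gives $g_i<\nu-1-(\sqrt2-1)a_i\leq\nu/2$.

By the claim and (\ref{e:sumg}), we have $g_i>\sqrt2$ for every $i$. Hence $a_i>\sqrt2$ or $b_i>\sqrt2$. In the first case $\wt{Y_i}>2-\sqrt2$, since otherwise (\ref{e:g}) gives $g_i<(2-\sqrt2)(\nu-1)=\sqrt2$. By symmetry, in either case both $X_i$ and $Y_i$ have weight greater than $2-\sqrt2$. Two colors fall into the same case, so we may assume that $a_1,a_2>\sqrt2$. The disjoint sets $A_1,A_2,X_3\subseteq X$ then have total weight greater than $\nu$, a contradiction.
\end{proof}

For the rest of the section let $r\geq4$ and $\nu=2r-3$. Then $\gamma=r-3$ is a positive integer and $\nu=2\gamma+3$. The main difficulty is a color $i$ with $\mu_i<\gamma$. The next lemma, in which $r$ plays the role of this color, is designed to handle it.

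For $j<r$, let $A_j'\subseteq X$ and $B_j'\subseteq Y$ consist of the vertices heavy in exactly the colors $j$ and $r$. Put
$$x_j=\wt{A_j'},\qquad y_j=\wt{B_j'},\qquad p_j=e_r(A_j'),\qquad q_j=e_r(B_j').$$
Let $t_j$ be the weight of the edges of color $r$ between $A_j$ and $B_j$. Let $Z_j$ be the weight of the idle edges between $A_j\cup A_j'$ and $B_j\cup B_j'$.

\begin{lem}\label{l:key}
For every $j<r$,
\begin{equation}\label{e:key}
(\gamma+1)(a_j+b_j-Z_j-1)+\gamma(x_j+y_j+t_j)-p_j-q_j\leq\mu_j+\gamma u_j.
\end{equation}
\end{lem}

\begin{proof}
We omit the subscript $j$ on $a,b,x,y,p,q,t$. Let $\alpha$ be the weight of the edges of color $r$ between $A_j$ and $B_j'$. The other edges between these sets are idle, and have weight $w=ay-\alpha$. All edges between $A_j'$ and $B_j'$ are idle too, and the vertices of $A_j\cup B_j$ are light in color $r$. Therefore
\begin{equation}\label{e:facts}
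Z_j\geq ab+xy+w,\qquad\alpha\leq y+q,\qquad\alpha+t\leq a,\qquad t\leq\min(ab,b).
\end{equation}
Put $x'=(x-p/\gamma)_+$ and $y'=(y-q/\gamma)_+$. By (\ref{e:vertex}) we have $e_j(A_j')\geq\gamma x'$, so
\begin{equation}\label{e:muj}
\mu_j\geq e_j(X)\geq\gamma(a+x')\geq\gamma(a+x)-p.
\end{equation}

Suppose first that $a,b<1$. As (\ref{e:key}) is symmetric in the two sides, we may assume that $a+x'\geq b+y'$. Since $a+b-Z_j-1<0$, the left side of (\ref{e:key}) is at most $\gamma(a+x'+s+t-Z_j)$, where $s=b+y'-1$. By (\ref{e:muj}) it suffices to show that $Z_j\geq s+t$. If $s\leq0$, this follows from $t\leq ab$. If $s>0$, then $x'\geq1-a$ and $y'\geq s$, so (\ref{e:facts}) gives
$$Z_j\geq xy+a(b+y-1)+t\geq(1-a)s+as+t=s+t.$$

We may now assume by symmetry that $a\geq1$. Let $\Lambda$ be the left side of (\ref{e:key}) minus $\mu_j$. Using (\ref{e:muj}), $Z_j\geq ab+w$ and $q\geq(a-1)y-w$, we obtain
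\begin{align*}
\Lambda&\leq a+(\gamma+1)(b-Z_j-1)+\gamma(y+t)-q\\
&\leq(\gamma+1-a)(y-1)+\gamma(t-w)-(\gamma+1)(a-1)b.
\end{align*}
The inequality $\alpha+t\leq a$ says that $y-1\leq(w-t)/a$. So if $a\leq\gamma+1$, then
$$\Lambda\leq(\gamma+1)(a-1)\left(\frac{t-w}{a}-b\right)\leq0.$$

Finally, let $a>\gamma+1$. By (\ref{e:single}) we have $(\gamma+1)^2<\nu=2\gamma+3$. Hence $\gamma=1$, $\nu=5$ and $a>2$. Since $t\leq b$, our bound on $\Lambda$ gives $\Lambda\leq a-2$. On the other hand, (\ref{e:single}) gives $u_j>a-2(5-2a)=5(a-2)$. Thus $\Lambda\leq\gamma u_j$.
\end{proof}

\begin{thm}\label{t:infeasible}
For $r\geq4$ the number $2r-3$ is not $r$-feasible.
\end{thm}

\begin{proof}
Suppose that it is. If $\mu_i\geq\gamma$, then $c_i<\mu_i/\gamma$. Indeed, either $c_i<1$, or $1\leq c_i\leq\max(a_i,b_i)<\mu_i/\gamma$ by (\ref{e:single}). However, (\ref{e:ab}) and (\ref{e:summu}) give
$$\sum_i c_i\geq\nu+U\geq\sum_i\mu_i/\gamma.$$
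So some color has $\mu_i<\gamma$, and we may assume that $\mu_r<\gamma$. Then $a_r,b_r<1$, and hence $c_r<1$.

Put $Z_0=Z-a_rb_r-\sum_{j<r}Z_j\geq0$. By (\ref{e:ab}),
\begin{equation}\label{e:first}
\sum_{j<r}(a_j+b_j-Z_j-1)=\nu+U+T+Z_0-c_r-(r-1)\geq\gamma+U+T+Z_0.
\end{equation}
An idle edge of color $r$ has no end in $X_r\cup Y_r$, so it is counted by some $t_j$ or by $Z_0$. Sorting the vertices of $X_r\cup Y_r$ by the colors in which they are heavy, we deduce that
$$\nu-\mu_r=\wt{X_r}+\wt{Y_r}+z_r\leq a_r+b_r+\sum_{j<r}(x_j+y_j+t_j)+T+Z_0.$$
By (\ref{e:vertex}) and (\ref{e:mu}) we also have
$$\gamma(a_r+b_r)+\sum_{j<r}(p_j+q_j)\leq e_r(X)+e_r(Y)\leq2\mu_r.$$
These two inequalities give
\begin{equation}\label{e:second}
\sum_{j<r}\bigl(\gamma(x_j+y_j+t_j)-p_j-q_j\bigr)\geq\gamma(\nu-T-Z_0)-(\gamma+2)\mu_r.
\end{equation}
Now sum (\ref{e:key}) over $j<r$. By (\ref{e:first}), (\ref{e:second}) and (\ref{e:summu}),
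$$(\gamma+1)(\gamma+U+T+Z_0)+\gamma(\nu-T-Z_0)-(\gamma+2)\mu_r\leq\gamma\nu+(\gamma+1)U-\mu_r.$$
This simplifies to $(\gamma+1)(\gamma-\mu_r)+T+Z_0\leq0$, contradicting $\mu_r<\gamma$.
\end{proof}

\section{Back to double stars}\label{s:back}

The upper bounds in Theorems~\ref{t:main} and~\ref{t:three} follow from Lemma~\ref{l:upper} and Theorems~\ref{t:infeasible} and~\ref{t:infeasible3}. We now give the matching colorings. In the first, the types in $X$ are single colors and the types in $Y$ are pairs of colors.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n\geq4r$. Choose integers $\delta_1,\dots,\delta_r$ with sum $3n$ that differ by at most one. Choose integers $\lambda_{jk}=\lambda_{kj}$, for distinct $j,k\in[r]$, that differ by at most one and satisfy $\sum_{k\neq j}\lambda_{jk}=2n$ for every $j$. To see that they exist, write $2n=s(r-1)+t$ with $0\leq t\leq r-2$. Then $rt$ is even, so there is a $t$-regular graph on $[r]$. Take $\lambda_{jk}=s+1$ on its edges and $\lambda_{jk}=s$ otherwise. Put $\kappa_{jk}=\delta_k-\lambda_{jk}/2$, and note that
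$$\kappa_{jk}\geq\frac{3n}r-\frac n{r-1}-\frac32\geq\frac{5n}{3r}-\frac32>5.$$

Let $X$ consist of $2n-\delta_i$ vertices of type $\{i\}$ for every $i$. Let $Y$ consist of a set $Y_{jk}$ of $\kappa_{jk}+\kappa_{kj}=\delta_j+\delta_k-\lambda_{jk}$ vertices of type $\{j,k\}$ for every pair $\{j,k\}$. Then $|X|=2rn-3n$ and $|Y|=3(r-1)n-rn$, so both sides have $(2r-3)n$ vertices. By Lemma~\ref{l:round} it suffices to find a distribution in which all loads equal $n$.

Fix $i$, and put $\rho=(n-\delta_i)/(2n-\delta_i)$. Since $\delta_i\leq3n/r+1\leq13n/16$, we have $1/7<\rho\leq1/2$. For $j\neq i$ put
$$\varepsilon_j=(1-\rho)\delta_j-(1-\rho/2)\lambda_{ij}.$$
Then $|\varepsilon_j-\varepsilon_k|\leq2$. As $(1-\rho)(2n-\delta_i)=n$, we also have
$$\sum_{j\neq i}\varepsilon_j=(1-\rho)(3n-\delta_i)-(2-\rho)n=0.$$

Let $x$ have type $\{i\}$. An edge from $x$ to $Y_{ij}$ gives its whole unit to $(x,j)$. For $j,k\neq i$, an edge $xy$ with $y\in Y_{jk}$ gives $1-\rho$ to $(y,i)$. The edges from $x$ to $Y_{jk}$ then have $\rho|Y_{jk}|$ left in total. They give
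$$\rho\kappa_{jk}+\frac{\varepsilon_k-\varepsilon_j}{r-1}\ \text{ to }(x,j),\qquad\text{and}\qquad\rho\kappa_{kj}+\frac{\varepsilon_j-\varepsilon_k}{r-1}\ \text{ to }(x,k).$$
Both amounts exceed $5/7-2/3>0$. The load of $(y,i)$ is $(1-\rho)(2n-\delta_i)=n$. The load of $(x,j)$ is
$$|Y_{ij}|+\rho\sum_{k\neq i,j}\kappa_{jk}-\varepsilon_j=\delta_i+\delta_j-\lambda_{ij}+\rho\left(2n-\delta_i-\delta_j+\frac{\lambda_{ij}}2\right)-\varepsilon_j=n,$$
as required.
\end{proof}

The construction for three colors is taken from~\cite{BDO}. We include it with slightly more careful rounding.

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $N$ be the largest even integer not exceeding $(2+\sqrt2)n$, so that $N\geq2n$. Let $X$ have $N/2$ vertices of each of the types $\{1\}$ and $\{2\}$. Let $Y$ have $n$ vertices of type $\{1,2\}$ and $N-n$ of type $\{3\}$.

Let $x$ have type $\{i\}$. If $y$ has type $\{1,2\}$, then $xy$ gives its unit to $(x,3-i)$. Otherwise it gives $2n/N$ to $(y,i)$ and the rest to $(x,3)$. The load of $(x,3)$ is $(N-n)(N-2n)/N$, which is at most $n$ since $(N-2n)^2\leq2n^2$. All other loads are at most $n$ as well. By Lemma~\ref{l:round}, $R_3(S(n,n))\geq N+1\geq\lfloor(2+\sqrt2)n\rfloor$.
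\end{proof}

We turn to unbalanced double stars. From now on $r\geq5$ and $\sigma=n/m\in[1,2]$. The next construction has types of size one on both sides, and joins equal types by copies of $K_{n,n}$ in a special color.

\begin{lem}\label{l:unbalancedlower}
If $\sigma\geq\sqrt2$, then
$$R_r(S(n,m))\geq\left(2r-4+\frac{\sigma^2}2-\frac3{r-1}\right)m-r^2.$$
\end{lem}

\begin{proof}
Put $q=r-1$, $P=\binom q2$ and $\nu=2q-2+\sigma^2/2-3/q\leq2q$. As $R_r(S(n,m))>rn$, we may assume that $\nu>q\sigma+1$. Define
$$\tau=\frac{\nu-q\sigma-1}{P-1},\qquad d=P\tau,\qquad w=1-\tau,$$
so that $\nu=q\sigma+d+w$. Since $\nu-q\sigma\leq0.6q\leq P$, we have $\tau\leq0.6q/P<1$. Hence $d\leq0.6q$ and $d\tau\leq1$.

Each side consists of a set $S_i$ of $n$ vertices of type $\{i\}$ for every $i\in[q]$, and of sets $D_e$ and $W_e$ of type $e$ for every pair $e\subseteq[q]$. Here $|D_e|=\lfloor\tau m\rfloor$ and $|W_e|=\lfloor wm/P\rfloor$, so each side has at least $\nu m-r^2$ vertices. We refer to $S$-, $D$- and $W$-vertices accordingly.

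Use color $r$ between the two copies of each $S_i$, between the two copies of each $D_e$, and on all edges joining a $D$-vertex to a $W$-vertex. Every such edge lies in a component $K_{n,n}$ of color $r$, or has an end with at most $(\tau+w)m=m$ edges of color $r$. So color $r$ contains no $S(n,m)$. Between the two copies of $W_e$ use any one color in $[q]\setminus e$.

We color the remaining edges by Lemma~\ref{l:round}, using the colors $[q]$. The slots in $W_e$ have capacity $m-|W_e|$, and the others have capacity $m$. Every edge with a color in $[q]$ will then have an end of degree at most $m$ in that color. It remains to find a suitable distribution.

An uncolored edge between two $S$-vertices, two $D$-vertices or two $W$-vertices gives $1/2$ to each end. For $i\notin e$, an edge from $S_i$ to $D_e$ or to $W_e$ gives respectively
$$\frac{q-2-d/2}{(q-2)\sigma}\qquad\text{or}\qquad\frac{q-3}{(q-2)\sigma}$$
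to its end in $D_e$ or $W_e$, and the rest to its end in $S_i$. Both fractions lie in $[0,1]$. For $i\in e$ such an edge gives everything to its end in $S_i$. Each end splits its share equally among its slots available to the edge.

Ignoring the floors can only increase the loads, and by symmetry it makes all slots at a vertex equally loaded. We measure loads in units of $m$. A $D$-vertex has $q-2$ slots and receives at most $d/2+(q-2-d/2)=q-2$. A $W$-vertex has $q-2$ slots and receives at most $1/2+q-3\leq(q-2)(1-1/P)$. An $S$-vertex has $q-1$ slots and receives an amount $\ell$ given by
$$q\sigma\ell=\frac{q(q-1)\sigma^2}2+q\sigma(d+w)-d\left(q-2-\frac d2\right)-w(q-3).$$
Using $\nu=q\sigma+d+w$, we obtain
$$q\sigma(\ell-q+1)=\frac\nu2(\nu-2q+2)-\frac{q\sigma^2}2+d\tau+2w-\frac{w^2}2\leq-3+1+\frac32<0.$$
Thus no capacity is exceeded.
\end{proof}

\begin{lem}\label{l:unbalancedupper}
Suppose that $K_{N,N}$ has an $r$-coloring with no monochromatic $S(n,m)$, and that $N>rn$. Then
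$$\frac Nm\leq2r-4+\max\left(1,\frac{\sigma^2}2\right)+O\left(\frac1r\right).$$
\end{lem}

\begin{proof}
We use the weights of Section~\ref{s:prelim} with $\nu=N/m$, and we may assume that $\nu\geq2r-3$. Call $v$ \emph{small} in color $i$ if $d_i(v)\leq1$, \emph{large} if $d_i(v)>\sigma$, and \emph{medium} otherwise. In its own color, every edge has a small end or two medium ends. Let $v$ be large in $h(v)$ colors and medium in $k(v)$ colors. As $\nu>r\sigma$, we have $h(v)\geq1$. Let $z(v)$ be the weight of the set of vertices $v'$ such that, in the color of $vv'$, the vertex $v$ is small and $v'$ is not large.

Let each edge score $1$ for every small end and $1/2$ for every medium end. The total weighted score is $\nu^2+z(X\cup Y)/2$. A vertex $v$ contributes at most $r-h(v)-k(v)+k(v)\sigma/2$ times its weight. Hence
\begin{equation}\label{e:gain}
\nu(\nu-2r+4)\leq g(X\cup Y),\qquad\text{where}\quad g=2-h-\left(1-\frac\sigma2\right)k-\frac z2.
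\end{equation}
As $g\leq1$, this gives $\nu\leq2r-2$, which proves the lemma if $2-\sigma<2/(r-2)$. So assume that $2-\sigma\geq2/(r-2)$. Then $g(v)>0$ implies $h(v)=1$ and $k(v)<r-2$.

Fix a color $i$. Let $A\subseteq X$ and $B\subseteq Y$ consist of the vertices $v$ that are large in color $i$ and have $g(v)>0$. Put $\theta(v)=(r-2-k(v))/(r-1)$, $a=\theta(A)$ and $b=\theta(B)$. Every $v\in A$ satisfies
$$d_i(v)\geq\nu-(r-1)-(\sigma-1)k(v)\geq(r-1)\theta(v).$$
The edges of color $i$ leaving $A$ end at small vertices, so $d_i(A)\leq\nu\leq2r-2$. Thus $a\leq2$, and similarly $b\leq2$.

No edge between $A$ and $B$ has color $i$, so $z(v)\geq\wt B-\sigma k(v)\geq b-\sigma k(v)$ for $v\in A$. Define
$$\phi(t)=\begin{cases}\max(1-t/2,\ \sigma/2)&\text{for } 0\leq t\leq\sigma,\\ \sigma-t/2&\text{for }\sigma\leq t\leq2,\end{cases}$$
and note that $\phi\geq\sigma-1\geq0$. Let $v\in A$. For $k(v)=0,1,2$ the value $g(v)$ is at most $1-b/2$, $\sigma/2-(b-\sigma)_+/2$ and $\sigma-1$, respectively, and so at most $\phi(b)$. For $2\leq k\leq r-2$ we have
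$$1-\left(1-\frac\sigma2\right)k\leq(\sigma-1)\frac{r-2-k}{r-4},$$
as this linear inequality holds at both endpoints. In all cases $g(v)\leq\frac{r-1}{r-4}\theta(v)\phi(b)$. By symmetry,
$$g(A\cup B)\leq\frac{r-1}{r-4}\bigl(a\phi(b)+b\phi(a)\bigr).$$

The function $\phi$ is convex on $[0,\sigma]$ and on $[\sigma,2]$. So $a\phi(b)+b\phi(a)$ attains its maximum over $[0,2]^2$ with $a,b\in\{0,\sigma,2\}$. It is at most $2$ when $ab=0$. It equals $\sigma^2$ at $(\sigma,\sigma)$ and at $(\sigma,2)$, and $4\sigma-4\leq\sigma^2$ at $(2,2)$. Summing over the colors, we conclude from (\ref{e:gain}) that
$$\nu-2r+4\leq\frac{r(r-1)}{(2r-3)(r-4)}\max(2,\sigma^2),$$
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unbalanced}]
The upper bound follows from Lemma~\ref{l:unbalancedupper}. For the lower bound, recall that $R_r(S(n,m))>rn$. As $S(n,m)$ contains $S(m,m)$, Theorem~\ref{t:main} gives $R_r(S(n,m))>(2r-3)m$ when $m\geq4r$, and otherwise $(2r-3)m=O(r^2)$. The third term of the maximum exceeds the second only if $\sigma>\sqrt2$, and then Lemma~\ref{l:unbalancedlower} applies.
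\end{proof}

\section{Concluding remarks}

\subsection*{When is $R_r(S(n,n))=(2r-3)n+1$?}
We did not optimize the condition $n\geq4r$ in Theorem~\ref{t:main}. Some condition is necessary, since $R_r(S(1,1))=2r-3$ for $r\geq5$ by~\cite{DGKRS}.

\begin{question}
What is the least $n_0(r)$ such that $R_r(S(n,n))=(2r-3)n+1$ for all $n\geq n_0(r)$? Is it linear in $r$?
\end{question}

\subsection*{Unbalanced double stars and few colors.}
For fixed $r$ the error in Theorem~\ref{t:unbalanced} is linear in $m$. Removing it would seem to require a version of Lemma~\ref{l:key} that allows for medium degrees. The first open case is that of three colors.

\begin{question}
What is the asymptotic value of $R_3(S(n,m))$ for $m<n<2m$?
\end{question}

\end{document}
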